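\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\nn}{\mathbf n}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[The capillary Minkowski problem in polyhedral cones]
{The Minkowski problem for capillary hypersurfaces in wedges and polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

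\begin{abstract}
We prescribe the Gauss curvature, as a function of the normal, of a convex
hypersurface that meets the walls of a polyhedral cone at contact angles
$\theta_i\le\pi/2$. Under the Concus--Finn condition, the problem has a $C^2$
strictly convex solution for all positive smooth balanced data if and only if
the dihedral angles satisfy $\cos\alpha_{ij}+\cos\theta_i\cos\theta_j\ge0$.
The solution is then unique up to translation and is $C^{2,\gamma}$ up to all
edges and vertices. If one of the inequalities fails, an open set of smooth
data admits no solution, even among nonsmooth convex bodies. For pointed cones
satisfying the criterion and acute contact angles, we also solve the
$L_p$-Minkowski problem for every real $p\ne n+1$ without symmetry assumptions.
\end{abstract}

\maketitle

\section{Introduction}

This paper treats the capillary Minkowski problem in a container with edges.
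Fix $n\ge2$, linearly independent unit vectors $N_1,\dots,N_m\in\R^{n+1}$ and
angles $\theta_1,\dots,\theta_m\in(0,\pi/2]$. The container, its walls and
their common intersection are
\[
 W=\{x:\ip x{N_i}\le0\text{ for all }i\},\qquad P_i=N_i^\perp,\qquad
 L=P_1\cap\dots\cap P_m.
\]
The dihedral angles are given by $\cos\alpha_{ij}=-\ip{N_i}{N_j}$. Define
$k\in L^\perp$ by $\ip k{N_i}=\cos\theta_i$. We always assume
\begin{equation}\label{eq:CF}
 |k|<1,
\end{equation}
which says that the unit sphere meeting each $P_i$ at angle $\theta_i$ encloses
a point of $L$. For two walls this is the strict Concus--Finn condition; the
general form is taken from \cite{JWXZ}. Put
\[
 \C=\{\nu\in\Sn:\ip\nu{N_i}\le-\cos\theta_i\text{ for all }i\},\qquad
 \Gamma_i=\{\nu\in\C:\ip\nu{N_i}=-\cos\theta_i\},
\]
and let $\E=\bigcup_{i<j}\Gamma_i\cap\Gamma_j$ be the union of the edges of $\C$.

Let $\Omega\subset W$ be a convex body and let $\Sigma$ be the closure of
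$\partial\Omega\cap\Int W$. We call $\Sigma$ a \emph{strictly convex capillary
hypersurface} if it is a $C^2$ hypersurface with corners whose Gauss map is a
$C^1$ diffeomorphism onto $\C$ carrying $\Sigma\cap P_i$ onto $\Gamma_i$. Given
$f>0$ on $\C$, the Minkowski problem asks for such a $\Sigma$ with Gauss
curvature $1/f$. Its support function must solve
\begin{equation}\label{eq:problem}
 \begin{cases}
 \det(\nabla^2h+h\sigma)=f,\quad \nabla^2h+h\sigma>0&\text{in }\C,\\
 \nabla_{\mu_i}h=\cot\theta_i\,h&\text{on }\Gamma_i,\quad 1\le i\le m.
 \end{cases}
\end{equation}
Here $\sigma$ is the round metric and $\mu_i$ is the outward conormal of
$\Gamma_i$. It is necessary that $f$ be \emph{balanced}:
\begin{equation}\label{eq:balance}
 \int_\C\ip\nu E f\,\dd\sigma=0\qquad\text{for all }E\in L.
\end{equation}

For the closed Minkowski problem and its regularity we refer to
\cite{CY,Nir,Pog,Sch}. The Neumann problem for Monge--Amp\`ere equations on
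smooth uniformly convex domains was solved by Lions--Trudinger--Urbas
\cite{LTU}. The half-space case $m=1$ of \eqref{eq:problem} was posed and
solved by Mei--Wang--Weng \cite{MWW}, and Mei--Weng \cite{MW} gave a flow
proof. Its $L_p$, dual and Orlicz versions are studied in
\cite{Gao,GaoOrlicz,HHI,HHY,HI,MWWLp}. In all of these works the Gauss image
has smooth boundary.

Capillary surfaces in wedges and corners go back to Concus--Finn \cite{CF}.
Rigidity theorems for constant curvature in such containers were proved by
Finn--McCuan \cite{FM} and Jia--Wang--Xia--Zhang \cite{JWXZ}. For
Monge--Amp\`ere equations on domains with corners, Le--Savin \cite{LS} and
Huang--Shen \cite{HS} treated the Dirichlet problem. Collins--Tong \cite{CT}
characterized pointwise $C^{1,1}$ regularity for optimal transport between
planar polygons. Edelen--Li \cite{EL} recently proved $C^{2,\alpha}$ regularity
for the linear Neumann problem in non-obtuse polyhedra.

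When $W$ is the chamber of a finite reflection group and every $\theta_i$ is
$\pi/2$, problem \eqref{eq:problem} reduces to the closed one by reflection.
Apart from cases accessible by reflection, we know of no previous solution for
$m\ge2$.

\subsection{The angle condition and the main results}
The faces $\Gamma_i$ and $\Gamma_j$ meet at the interior angle $\beta_{ij}$
given by
\begin{equation}\label{eq:beta}
 \cos\beta_{ij}=
 \frac{\cos\alpha_{ij}+\cos\theta_i\cos\theta_j}{\sin\theta_i\sin\theta_j}.
\end{equation}
Solvability is decided by whether all these angles are at most $\pi/2$, that
is, by the condition
\begin{equation}\tag{A}\label{A}
 \cos\alpha_{ij}+\cos\theta_i\cos\theta_j\ge0\qquad\text{for all }i\ne j.
\end{equation}

\begin{theorem}\label{thm:exist}
Assume \eqref{A}. There is $\gamma\in(0,1)$, depending only on $W$ and the
contact angles, such that for every positive balanced $f\in C^2(\C)$ problem
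\eqref{eq:problem} has a solution $h\in C^{2,\gamma}(\C)$. It is the support
function of a strictly convex capillary hypersurface with Gauss curvature
$1/f$, and this hypersurface is unique up to translations in $L$. If $f$ is
smooth, then $h$ is smooth on $\C\setminus\E$.
\end{theorem}

\begin{theorem}\label{thm:non}
Assume that \eqref{A} fails for some pair $i\ne j$. Then the positive balanced
functions in $C^\infty(\C)$ contain a nonempty subset, relatively open in the
$L^1$ topology, on which the Minkowski problem has no solution. For $f$ in this
subset, $f\,\dd\sigma$ is not even the measure of a capillary body in the sense
of Section~\ref{ss:bodies}.
\end{theorem}

\begin{corollary}\label{cor:iff}
The capillary Minkowski problem in $W$ is solvable for every positive smooth
balanced $f$ if and only if \eqref{A} holds.
\end{corollary}

\begin{remark}
The case $f=1$ is solved by a piece of a sphere whether or not \eqref{A} holds.
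Thus the Concus--Finn condition does not detect the threshold; see
Section~\ref{sec:ex}. We do not describe which data are solvable when
\eqref{A} fails, and we do not consider $\theta_i>\pi/2$ or $|k|\ge1$.
\end{remark}

When $W$ has a vertex, the right-hand side may depend arbitrarily on $h$.

\begin{theorem}\label{thm:orlicz}
Assume \eqref{A}, $m=n+1$ and $\theta_i<\pi/2$ for all $i$. Let
$F\in C^2(\C\times(0,\infty))$ be positive and let $s_0>0$. Then there are
$c>0$ and a strictly convex capillary hypersurface whose support function
$h\in C^{2,\gamma}(\C)$ is positive, has mean value $s_0$, and satisfies
\[
 \det(\nabla^2h+h\sigma)=c\,F(\nu,h).
\]
In particular, for every real $p\ne n+1$ and every positive $f\in C^2(\C)$,
the capillary $L_p$-Minkowski equation
$\det(\nabla^2h+h\sigma)=fh^{p-1}$ has a positive solution.
\end{theorem}

\begin{remark}
In the half-space, the existence theorem of \cite{HI} for $-n-1<p<1$ concerns
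even data. On the whole sphere there is an obstruction at $p=-n-1$ \cite{CW}.
No restriction of either kind appears in Theorem~\ref{thm:orlicz}.
\end{remark}

\subsection{Outline of the proof}
Theorem~\ref{thm:exist} is proved by the continuity method, following the
scheme of \cite{CY,MWW}. After division by the support function of the model
sphere, stereographic projection turns \eqref{eq:problem} locally into an
equation on a flat cone with homogeneous Neumann data. Condition \eqref{A}
makes this cone non-obtuse. It also keeps the hypersurface inside $W$ and
makes the support function positive.

The main difficulty is that third derivatives need not exist on $\E$, so the
pointwise maximum principle cannot be applied to curvature quantities there.
We construct a function of the principal radii whose conormal derivative has
the right sign on all faces at once. The divergence structure of the
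linearized operator then allows us to remove the edges. A Liouville theorem on
cones improves the resulting bound to a $C^{2,\gamma}$ estimate.

For Theorem~\ref{thm:non}, we cut the model drop by one hyperplane so that it
violates the contact condition. Minkowski's uniqueness theorem transfers this
failure to all nearby data.

\section{Preliminaries}

\subsection{Capillary geometry}
On $\Gamma_i$ we have $\mu_i=(N_i+\cos\theta_i\,\nu)/\sin\theta_i$. This gives
\eqref{eq:beta} and $\nabla_\tau\mu_i=\cot\theta_i\,\tau$ for $\tau$ tangent to
$\Gamma_i$. For $h\in C^2(\C)$ write
\[
 X=\nabla h+h\nu,\qquad A=A[h]=\nabla^2h+h\sigma,
\]
so that $\dd X=A$. Then
\begin{equation}\label{eq:wall}
 \ip X{N_i}=\sin\theta_i\,(h_{\mu_i}-\cot\theta_i\,h)\qquad\text{on }\Gamma_i.
\end{equation}
The Robin conditions therefore mean $X(\Gamma_i)\subset P_i$. Differentiating
along $\Gamma_i$, we see that they make $\mu_i$ an eigenvector of $A$ on
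$\Gamma_i$.

The function $l=1+\ip k\nu>0$ has $X=k+\nu$ and $A=\sigma$. It solves
\eqref{eq:problem} for $f=1$. The set $k+\C=W\cap\partial B_1(k)$ is a radial
graph over $W\cap\Sn$, so $\C$ is connected and every $\Gamma_i$ is nonempty.
For $u=h/l$ the Robin conditions become $u_{\mu_i}=0$.

By a \emph{model cone} we mean a set
$Z=\{y\in\R^n:\ip y{\nn_i}\le0,\ i\in I\}$, where the $\nn_i$ are linearly
independent unit vectors with $\ip{\nn_i}{\nn_j}\le0$ for $i\ne j$. Its
\emph{spine} is $\bigcap_I\nn_i^\perp$, and $Z_\rho=Z\cap B_\rho$. A symmetric
matrix is \emph{adapted} to $Z$ if every $\nn_i$ is an eigenvector of it.

\begin{lemma}\label{lem:chart}
Assume \eqref{A}. Every $\nu_0\in\C$ is the origin of a conformal chart in
which $\C$ is a model cone with $I=\{i:\nu_0\in\Gamma_i\}$ and
$\ip{\nn_i}{\nn_j}=-\cos\beta_{ij}$.
\end{lemma}

\begin{proof}
For $i\in I$, the vector $k+\nu_0$ is orthogonal to $N_i$ but not to $\nu_0$.
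Hence $\nu_0$ and these $N_i$ are independent, and so are the $\mu_i$. The line
through $\nu_0$ and $-k$ meets $\Sn$ in a second point $\nu_1$. For $i\in I$
this line lies in the hyperplane $\ip\cdot{N_i}=-\cos\theta_i$. Stereographic
projection from $\nu_1$ therefore maps these $\Gamma_i$ into hyperplanes, and
it preserves angles.
\end{proof}

Up to isometry, only finitely many model cones occur. In such a chart the
components of $A$ are
\begin{equation}\label{eq:chart}
 A_{ij}=l\,\bigl(u_{ij}+\Theta_{ij}(y,u,Du)\bigr),
\end{equation}
with $\Theta$ smooth and linear in $(u,Du)$, and the boundary conditions read
$D_{\nn_i}u=0$.

\subsection{Capillary bodies}\label{ss:bodies}
We use the following facts from \cite[Chapters 4, 5, 7 and 8]{Sch}. The surface
area measure $S_\Omega$ of a convex body has barycenter $0$ and is not
concentrated on a great subsphere. It depends weakly continuously on $\Omega$
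and determines $\Omega$ up to translation. The projection of $\Omega$ along a
unit vector $e$ has volume $\frac12\int|\ip e\nu|\,\dd S_\Omega$, and
$(n+1)\Vol(\Omega)=\int h_\Omega\,\dd S_\Omega$.

Let $\mathcal K$ be the class of convex bodies $\Omega\subset W$ that meet every
$P_i$ and have $S_\Omega$ concentrated on $\C\cup\{N_1,\dots,N_m\}$. We call
$\omega_\Omega=S_\Omega|_\C$ the \emph{measure} of $\Omega$. A body
$\Omega\in\mathcal K$ is a \emph{capillary body} if, for every $i$ and every
$\nu\in\Gamma_i$, the maximum of $\ip\cdot\nu$ over $\Omega$ is attained at some
point of $P_i$. A strictly convex capillary hypersurface with curvature $1/f$
bounds a capillary body with measure $f\,\dd\sigma$.

A finite measure $\omega$ on $\C$ is \emph{admissible} if, for some
$\tau_i\ge0$, the measure $\widehat\omega=\omega+\sum\tau_i\delta_{N_i}$ has
barycenter $0$ and is not concentrated on a great subsphere. As the $N_i$ are
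independent, the $\tau_i$ are determined by $\omega$ and depend continuously on
it. Every $\omega_\Omega$ is admissible, which explains \eqref{eq:balance}.

\begin{lemma}\label{lem:compact}
The following hold with or without \eqref{A}.
\begin{enumerate}
\item The measure $\omega_\Omega$ determines $\Omega\in\mathcal K$ up to
translations in $L$.
\item Suppose $\Omega_j\in\mathcal K$ and $\omega_{\Omega_j}$ converges weakly
to an admissible $\omega$. After translations in $L$, a subsequence converges
to some $\Omega\in\mathcal K$ with $\omega_\Omega=\omega$. If all $\Omega_j$
are capillary bodies, so is $\Omega$.
\item Every admissible $\omega$ is a weak limit of measures $f_j\,\dd\sigma$
with $f_j$ positive, smooth and balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $S_\Omega=\widehat\omega_\Omega$, so two such bodies are
translates. Both support functions vanish at every $N_i$, so the translation
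vector lies in $L$.

(2) Since $S_{\Omega_j}\rightharpoonup\widehat\omega$, the surface areas are
bounded above, and the volumes of all projections are bounded below. The
product of the diameter with the volume of the projection along a diameter is
at most $(n+1)\Vol(\Omega_j)$. By the isoperimetric inequality, the diameters
are bounded. As $\Omega_j$ meets every $P_i$, its distance from $L$ is bounded
too. After translation a subsequence converges. The limit has interior points,
because all its projections have positive volume. The defining conditions pass
to Hausdorff limits.

(3) Take positive smooth $\tilde f_j$ with
$\tilde f_j\,\dd\sigma\rightharpoonup\omega$. The form
$E\mapsto\int\ip\nu E^2\dd\omega$ is positive definite on $L$, because
$N_i\perp L$. So for large $j$ there are $E_j\in L$, tending to $0$, for which
$f_j=(1+\ip\nu{E_j})\tilde f_j$ is balanced.
\end{proof}

The cone over $\C$ is the convex set
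\[
 \widehat\C=\{v:g_i(v)\le0\text{ for all }i\},\qquad
 g_i(v)=\ip v{N_i}+\cos\theta_i\,|v|.
\]

\begin{lemma}\label{lem:body}
Assume \eqref{A}. Let $h\in C^2(\C)$ satisfy the Robin conditions and $A>0$.
Then
\[
 \Omega_h=\{x\in W:\ip x\nu\le h(\nu)\text{ for all }\nu\in\C\}
\]
is a capillary body with measure $\det A\,\dd\sigma$. The map $X$ parametrizes
the corresponding strictly convex capillary hypersurface.
\end{lemma}

\begin{proof}
The $1$-homogeneous extension of $h$ to $\widehat\C$ is convex and has gradient
$X$. Hence $\ip{X(\nu)}{\nu'}\le h(\nu')$ for $\nu,\nu'\in\C$.

We show that $\ip{X(\nu)}{N_i}<0$ for $\nu\in\C\setminus\Gamma_i$. First let
$\nu\ne-N_i$. Put $v_s=\nu+sN_i$, and let $s_1>0$ be the first zero of
$g_i(v_s)$. For $s\le s_1$ and $j\ne i$, condition \eqref{A} gives
\[
 \frac{\dd}{\dd s}g_j(v_s)=\ip{N_i}{N_j}+\cos\theta_j\frac{\ip{v_s}{N_i}}{|v_s|}
 \le\ip{N_i}{N_j}-\cos\theta_i\cos\theta_j\le0.
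\]
So $v_s$ stays in $\widehat\C$ and reaches the cone over $\Gamma_i$ at $s=s_1$.
The function $\ip{Dh(v_s)}{N_i}$ is strictly increasing, and it vanishes at
$s_1$ by \eqref{eq:wall}. This proves the claim for $\nu\neq-N_i$. By
continuity $X(\C)\subset\Omega_h$. Since $X$ is an immersion with nonconstant
normal, $\Omega_h$ has interior points. If $-N_i\in\C$, it follows that
$\ip{X(-N_i)}{N_i}=-h(-N_i)<0$ as well.

Every nonzero vector of $W$ is a positive multiple of some $k+\nu$ with
$\nu\in\C$, and $\ip{k+\nu}\nu=l>0$. Thus $\Omega_h$ contains no ray and is
compact.

Let $x\in\partial\Omega_h\cap\Int W$. The nonnegative function
$\psi=h-\ip x\cdot$ vanishes at some $\nu\in\C$. At this minimum,
\[
 X(\nu)-x=\nabla\psi=-\sum_{i:\,\nu\in\Gamma_i}t_i\mu_i,\qquad t_i\ge0.
\]
For these $i$ we have $\psi_{\mu_i}=-\ip x{N_i}/\sin\theta_i>0$. Therefore
$|\nabla\psi|^2=-\sum t_i\psi_{\mu_i}\le0$, and $x=X(\nu)$. We conclude that
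$X(\C)$ is the closure of $\partial\Omega_h\cap\Int W$.

Finally, if $X(\nu)=X(\nu')$, then $h$ is linear on the segment $[\nu,\nu']$.
Since $A>0$ and $\Omega_h$ has positive width, this forces $\nu=\nu'$. The
measure is given by the area formula.
\end{proof}

\subsection{Removal of the edges}
In the next lemma, $D$ is $\C$, a model cone, or the intersection of a model
cone with the unit sphere of a subspace containing the $\nn_i$. Its edges are
the points lying on at least two faces.

\begin{lemma}\label{lem:edge}
Let $a$ be a bounded, uniformly positive symmetric tensor on $D$ and let $v$ be
a bounded function, both smooth away from the edges. Suppose
$\dv(a\nabla v)\ge0$. Suppose also that on each open face the outward conormal
$\mu$ is an eigenvector of $a$ and $v_\mu\le0$. Then $v\in H^1_{\rm loc}(D)$ and
\begin{equation}\label{eq:weak}
 \int_Da(\nabla v,\nabla\eta)\le0
\end{equation}
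for every Lipschitz $\eta\ge0$ with compact support, which may meet
$\partial D$. If $D$ is compact and connected, then $v$ is constant.
\end{lemma}

\begin{proof}
We may assume $v\ge0$. Integration by parts gives \eqref{eq:weak} for test
functions that vanish near the edges. The edges have codimension two. So there
are logarithmic cutoffs $\zeta_j$, vanishing near the edges, with $\zeta_j\to1$
almost everywhere and $\nabla\zeta_j\to0$ in $L^2_{\rm loc}$. Testing with
$\eta^2\zeta_j^2v$ yields
\[
 \int\eta^2\zeta_j^2|\nabla v|^2\le C\int|\nabla(\eta\zeta_j)|^2.
\]
Hence $v\in H^1_{\rm loc}$. For compact $D$, the choice $\eta=1$ gives
$\nabla v=0$. Testing with $\eta\zeta_j$ and letting $j\to\infty$ proves
\eqref{eq:weak}.
\end{proof}

A model cone other than $\R^n$ is mapped onto a half-space by a homogeneous
bi-Lipschitz map. After even reflection, the De Giorgi--Nash--Moser estimates
\cite[Theorems 8.17, 8.18 and 8.22]{GT} therefore apply to weak conormal
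problems on $Z$, with scale-invariant constants.

\subsection{The linear problem}
The $C^{2,\alpha}$ regularity in the next proposition, and the spectral fact
behind it, are due to Edelen--Li \cite{EL}. We include a proof of the
quantitative form that we need.

\begin{proposition}\label{prop:linear}
Let $Z$ be a model cone and let $\gamma>0$ be sufficiently small. If
$w\in H^1(Z_1)$ solves $\Delta w=g\in C^\gamma(Z_1)$ weakly, with zero Neumann
data on the faces, then
\[
 \|w\|_{C^{2,\gamma}(Z_{1/2})}\le CM,\qquad
 M=\|g\|_{C^\gamma(Z_1)}+\|w\|_{L^2(Z_1)}.
\]
\end{proposition}

\begin{proof}
We use induction on the number $d$ of faces. For $d\le1$ the result follows by
reflection. Let $d\ge2$ and write $Z=Z'\times\R^{n-d}$ with coordinates
$(y',t)$, where $Z'\subset\R^d$.

\smallskip\noindent\emph{Step 1. A Neumann harmonic function
$v\in H^1_{\rm loc}(Z)$ that is homogeneous of degree $s\le2$ is a polynomial.}
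For $s\le0$ this follows from continuity at the origin. By difference
quotients, the derivatives $\partial_{t_j}v$ are Neumann harmonic of degree
$s-1$. Arguing inductively on $\lceil s\rceil$, we may assume that they are
affine. The Neumann conditions then make them independent of $y'$. After
subtracting from $v$ a polynomial in $t$ and a multiple of $|y'|^2$, we may
assume that $v=v(y')$.

If $d=2$, then $s$ is a multiple of $\pi/\beta$, where $\beta\le\pi/2$ is the
angle of $Z'$. The only nonconstant case is $\beta=\pi/2$, $s=2$, and then $v$
is quadratic.

If $d\ge3$, then $v\in C^2(Z'\setminus\{0\})$ by induction on $d$. Let
$j=\lceil s\rceil\in\{1,2\}$ and $\varphi=|D^jv|$. Wherever $\varphi>0$, it is
subharmonic, and by even reflection it has zero normal derivative on the open
faces. Its degree is $e=s-j\in(-1,0]$. So on $Z'\cap\mathbb S^{d-1}$,
\[
 \Delta_{\mathbb S^{d-1}}\varphi\ge-e(e+d-2)\varphi\ge0
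 \qquad\text{where }\varphi>0.
\]
Apply Lemma~\ref{lem:edge} to $\chi(\varphi)$, for all smooth convex
nondecreasing $\chi$ vanishing near $0$. It shows that $\varphi$ is constant on
$Z'\cap\mathbb S^{d-1}$. If $e<0$, the inequality gives $\varphi=0$. If $e=0$,
then $0=\Delta\varphi^2=2|D^{j+1}v|^2$. In both cases $v$ is a polynomial.

\smallskip\noindent\emph{Step 2. Iteration.}
The Neumann spectrum of $Z\cap\mathbb S^{n-1}$ is discrete. So for some
$\gamma_0>0$ no degree of homogeneity lies in $(2,2+\gamma_0)$. Expand a
Neumann harmonic function $v$ on $Z_1$ in eigenfunctions. By Step~1, there is a
Neumann harmonic polynomial $p$ of degree at most two such that
\[
 \rho^{-n/2}\|v-p\|_{L^2(Z_\rho)}\le\rho^{2+\gamma_0}\|v\|_{L^2(Z_1)},
 \qquad 0<\rho<1.
\]
Let $\gamma<\gamma_0$ be small enough for all cones formed by fewer faces of
$Z$. Let $y_0\in B_{1/2}$ lie on the spine. The function
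$w-g(y_0)|y-y_0|^2/2n$ satisfies the Neumann conditions. On
$Z\cap B_\rho(y_0)$ it differs from its Neumann harmonic replacement by at most
$CM\rho^{2+\gamma+n/2}$ in $L^2$. Campanato's iteration thus gives a quadratic
polynomial $p_{y_0}$, with zero Neumann data and $\Delta p_{y_0}=g(y_0)$, such
that
\[
 \rho^{-n/2}\|w-p_{y_0}\|_{L^2(Z\cap B_\rho(y_0))}\le CM\rho^{2+\gamma}.
\]
In particular $|D^2p_{y_0}|\le CM$ and
$|D^2p_{y_0}-D^2p_{y_1}|\le CM|y_0-y_1|^\gamma$.

Now let $y$ have distance $\delta>0$ from the spine, with nearest point $y_0$.
Near $y$, at scale $\delta$, the cone is covered by cones with fewer faces. The
inductive estimate, rescaled and applied to $w-p_{y_0}$, gives
\[
 |D^2w(y)-D^2p_{y_0}|\le CM\delta^\gamma,\qquad
 [D^2w]_{\gamma;\,Z\cap B_{c\delta}(y)}\le CM.
\]
Together these bounds prove the proposition.
\end{proof}

Let $a$ be a constant positive matrix adapted to $Z$. The map
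$y\mapsto a^{-1/2}y$ preserves $Z$ and the Neumann conditions. So
Proposition~\ref{prop:linear} also holds for $a^{ij}D_{ij}$, with the same
$\gamma$ and a constant that depends also on the eigenvalue bounds of $a$.

Under \eqref{A}, we now fix $\gamma$ small enough for all the cones of
Lemma~\ref{lem:chart}. Let $\mathcal X$ be the space of functions in
$C^{2,\gamma}(\C)$ that satisfy the Robin conditions.

\begin{corollary}\label{cor:fred}
Assume \eqref{A}. Let $a\in C^\gamma(\C)$ be a positive symmetric tensor having
$\mu_i$ as an eigenvector on each $\Gamma_i$. Then $w\mapsto a^{ij}A_{ij}[w]$
is a Fredholm operator of index zero from $\mathcal X$ to $C^\gamma(\C)$.
\end{corollary}

\begin{proof}
Write $w=lu$. At the origin of each chart, $a$ is adapted. Freezing
coefficients and interpolating, we obtain
\[
 \|u\|_{C^{2,\gamma}}\le C(\|Tu\|_{C^\gamma}+\|u\|_{C^0})
\]
for Neumann data zero. This holds for every operator $T$ with $C^\gamma$
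coefficients whose principal part satisfies the hypothesis on $a$. These
operators form a convex family of semi-Fredholm operators, so they have the
same index. It suffices to find one that is invertible.

Take $T=\Delta_{\hat\sigma}-1$ with $\hat\sigma=l^{-2}\sigma$. For
$g\in C^\gamma$, the Neumann problem $Tu=g$ has a unique weak solution, and it
is H\"older continuous. Since $l_{\mu_i}=\cot\theta_i\,l$, the faces are totally
geodesic for $\hat\sigma$. In a chart we therefore have
$\hat\sigma=e^{2\phi}|\dd y|^2$ with $D_{\nn_i}\phi=0$ on the faces. The
function $v=e^{(n-2)\phi/2}u$ has zero Neumann data and solves
$\Delta v=b_1v+b_2g$ with $b_1,b_2$ smooth. Proposition~\ref{prop:linear},
applied first with a smaller exponent and then with $\gamma$, gives
$u\in C^{2,\gamma}$.
\end{proof}

\section{Lower-order estimates}

In this section and the next we assume \eqref{A}.

\begin{lemma}\label{lem:dual}
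We have $\ip x\nu\ge0$ for all $x\in W\cap L^\perp$ and $\nu\in\C$. If every
$\theta_i<\pi/2$, then $\ip x\nu\ge\varepsilon|x|$ for some $\varepsilon>0$
independent of $x$ and $\nu$.
\end{lemma}

\begin{proof}
Write the projection of $\nu$ onto $L^\perp$ as $-\sum t_jN_j$. Let
$M_{ij}=\ip{N_i}{N_j}-\cos\theta_i\cos\theta_j$. This is the Gram matrix of the
$N_i$ for the form $|v|^2-\ip kv^2$, so it is positive definite by
\eqref{eq:CF}. Its off-diagonal entries are nonpositive by \eqref{A}. Moreover,
\[
 (Mt)_i=-\ip\nu{N_i}+\cos\theta_i\ip k\nu\ge l\cos\theta_i\ge0.
\]
Writing $t=t^+-t^-$, we get $0\le\ip{Mt}{t^-}\le-\ip{Mt^-}{t^-}$. So $t\ge0$,
and then $M_{ii}t_i\ge l\cos\theta_i$. Both assertions follow from
$\ip x\nu=\sum t_i|\ip x{N_i}|$.
\end{proof}

\begin{lemma}\label{lem:C0}
Let $h\in C^2(\C)$ solve \eqref{eq:problem} with $\Lambda^{-1}\le f\le\Lambda$.
There are $r,R>0$, depending only on $\Lambda$, $W$ and the contact angles, with
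the following property. After adding to $h$ a function $\ip E\cdot$ with
$E\in L$, there is a point $z$ for which $h_z=h-\ip z\cdot$ satisfies
\begin{equation}\label{eq:C0}
 r\le h_z\le h\le R,\quad|\nabla h|\le R\quad\text{in }\C,
 \qquad (h_z)_{\mu_i}\ge r\quad\text{on }\Gamma_i.
\end{equation}
\end{lemma}

\begin{proof}
Weak limits of the measures $f\,\dd\sigma$ under consideration are admissible.
By Lemmas~\ref{lem:body} and \ref{lem:compact}, the bodies $\Omega_h$ form a
precompact family of convex bodies modulo $L$. So we can arrange that
$B_r(z)\subset\Omega_h\subset B_R(0)$ and $z\in L^\perp$. Then $h_z\ge r$ and
$|X|\le R$, and Lemma~\ref{lem:dual} gives $h_z\le h$. Finally,
$\ip z{N_i}\le-r$, and by \eqref{eq:wall}
\[
 (h_z)_{\mu_i}=\cot\theta_i\,h_z-\frac{\ip z{N_i}}{\sin\theta_i}\ge r.\qedhere
\]
\end{proof}

\section{Curvature estimates}

Let $f$ be smooth and let $h\in\mathcal X$ solve \eqref{eq:problem}, normalized
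as in Lemma~\ref{lem:C0}. By Schauder theory at interior points and on smooth
boundary portions \cite[Chapter 6]{GT}, applied to difference quotients, $h$ is
smooth on $\C\setminus\E$. We assume
\[
 \Lambda^{-1}\le f\le\Lambda,\qquad|\nabla\log f|\le\Lambda,\qquad
 |\Delta\log f|\le\Lambda'.
\]
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$, and put
$\sigma_1=\tr A$ and $S=\tr A^{-1}$.

\subsection{The principal radii}
The identities for $\sigma_1$ below are the ones used for the half-space in
\cite[Section 4]{Gao} and \cite[Section 4.2]{GaoOrlicz}. The function $h_z$
handles all faces simultaneously, including those with $\theta_i=\pi/2$.

\begin{proposition}\label{prop:C2}
There is $C$, depending only on $\Lambda$, $W$ and the contact angles, such that
\begin{equation}\label{eq:C2}
 \sigma_1\le C(1+\Lambda')^{(n-1)/n}\qquad\text{in }\C.
\end{equation}
Since $\det A\ge\Lambda^{-1}$, the $\lambda_i$ are also bounded below in terms
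of $\Lambda$ and $\Lambda'$.
\end{proposition}

\begin{proof}
Consider
\[
 Q=\log\sigma_1-bh_z,\qquad b=\Lambda/r.
\]
This function is continuous on $\C$ and smooth on $\C\setminus\E$.

\smallskip\noindent\emph{Step 1. The faces.}
At a point of $\Gamma_i\setminus\E$, diagonalize $A$ with $e_n=\mu_i$.
Differentiate $A(e_\alpha,\mu_i)=0$ tangentially and use the Codazzi equation.
This gives $A_{\alpha\alpha,n}=\cot\theta_i(\lambda_n-\lambda_\alpha)$ for
$\alpha<n$. The differentiated equation $\sum_jA_{jj,n}/\lambda_j=(\log f)_n$
then determines $A_{nn,n}$, and
\[
 (\sigma_1)_{\mu_i}=\lambda_n(\log f)_{\mu_i}
 -\cot\theta_i\sum_{\alpha<n}\frac{(\lambda_n-\lambda_\alpha)^2}{\lambda_\alpha}
 \le\Lambda\sigma_1.
\]
By \eqref{eq:C0}, $Q_{\mu_i}\le\Lambda-br=0$.

\smallskip\noindent\emph{Step 2. The interior.}
Let $(A^{ij})=A^{-1}$ and $\mathcal L=A^{ij}\nabla_{ij}$. At a point where $A$
is diagonal, the commutation formula $A_{ii,jj}=A_{jj,ii}+\lambda_i-\lambda_j$
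gives
\[
 \mathcal L\sigma_1=\Delta\log f
 +\sum_{i,j,q}\frac{A_{ij,q}^2}{\lambda_i\lambda_j}+\sigma_1S-n^2.
\]
By the Cauchy--Schwarz inequality and the full symmetry of $A_{ij,q}$,
\[
 \sum_q\frac{(\sigma_1)_q^2}{\lambda_q}
 \le\sigma_1\sum_{i,q}\frac{A_{ii,q}^2}{\lambda_i\lambda_q}
 \le\sigma_1\sum_{i,j,q}\frac{A_{ij,q}^2}{\lambda_i\lambda_j}.
\]
Also $\mathcal Lh_z=n-h_zS\le n$. Hence
\[
 \mathcal LQ\ge S-bn-\frac{n^2+\Lambda'}{\sigma_1}.
\]
Each $\lambda_i$ is at most $fS^{n-1}$, so
$S\ge(\sigma_1/n\Lambda)^{1/(n-1)}$. It follows that $\mathcal LQ>0$ wherever
\[
 \sigma_1\ge\sigma_*:=C_1(1+\Lambda')^{(n-1)/n},
\]
for a suitable $C_1$ independent of $\Lambda'$. In particular $\mathcal LQ>0$
wherever $Q\ge\log\sigma_*$.

\smallskip\noindent\emph{Step 3. The edges.}
The cofactor tensor $a=fA^{-1}$ is divergence free by the Codazzi equation. It
is bounded and uniformly positive, because $h\in C^2(\C)$, and it has $\mu_i$ as
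an eigenvector on $\Gamma_i$. Choose a smooth convex $\chi$ that vanishes on
$(-\infty,\log\sigma_*]$ and is strictly increasing afterwards. By Steps 1
and~2, Lemma~\ref{lem:edge} applies to $\chi(Q)$, so $\chi(Q)$ is constant. If
the constant were positive, $Q$ would be constant with $\mathcal LQ>0$, which is
impossible. Therefore $Q\le\log\sigma_*$, and $\sigma_1\le\sigma_*e^{bR}$.
\end{proof}

\subsection{A Liouville theorem}

\begin{lemma}\label{lem:liou}
Let $Z$ be a model cone for which Proposition~\ref{prop:linear} holds with
exponent $\gamma$. Let $U\in C^{2,\gamma}_{\rm loc}(Z)$ have zero Neumann data.
If $\det D^2U$ is constant and $C^{-1}I\le D^2U\le CI$, then $D^2U$ is constant.
\end{lemma}

\begin{proof}
Even reflection across an open face extends $U$ to a $C^{2,\gamma}$ solution.
So $U$ is smooth away from the edges. Let $G$ be a positive adapted matrix and
put $\varphi_G=\tr(GD^2U)$. Since $G$ commutes with the reflections,
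$\varphi_G$ has zero Neumann data. Concavity of $\log\det$ gives
$U^{ij}(\varphi_G)_{ij}\ge0$, where $(U^{ij})=(D^2U)^{-1}$. This matrix is
divergence free, because the determinant is constant.

By Lemma~\ref{lem:edge}, $\sup\varphi_G-\varphi_G$ is a nonnegative weak
supersolution. The weak Harnack inequality gives
\begin{equation}\label{eq:harnack}
 \frac1{|Z_\rho|}\int_{Z_\rho}(\sup\varphi_G-\varphi_G)
 \le C\inf_{Z_\rho}(\sup\varphi_G-\varphi_G)\longrightarrow0
 \qquad(\rho\to\infty).
\end{equation}

Along a sequence $\rho\to\infty$, the functions $\rho^{-2}U(\rho y)$ converge in
$C^1_{\rm loc}$ to some $U_\infty\in C^{1,1}$ with zero Neumann data, and their
Hessians converge weakly. By \eqref{eq:harnack},
\[
 \tr(GD^2U_\infty)=\sup\varphi_G\quad\text{a.e., for every positive adapted }G.
\]
With $G=I$ we see that $\Delta U_\infty$ is constant. Since $U_\infty$ grows at
most quadratically, Proposition~\ref{prop:linear} and scaling give
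$[D^2U_\infty]_{\gamma;Z_\rho}\le C\rho^{-\gamma}$. So $D^2U_\infty$ is a
constant matrix $B$. It is positive and adapted. Weak continuity of the
Monge--Amp\`ere measure gives $\det B=\det D^2U$.

Now take $G=B^{-1}$. We obtain $\tr(B^{-1}D^2U)\le n$ and
$\det(B^{-1}D^2U)=1$. The arithmetic--geometric mean inequality forces
$D^2U=B$.
\end{proof}

\subsection{The H\"older estimate}
The next proof uses the scaling method of Simon \cite{Sim}.

\begin{proposition}\label{prop:C2a}
We have $\|h\|_{C^{2,\gamma}(\C)}\le C$, where $C$ depends only on $\Lambda$,
$\Lambda'$, $W$ and the contact angles.
\end{proposition}

\begin{proof}
Regard $A$ as a function with values in $(n+1)\times(n+1)$ matrices. Suppose
there are solutions $h_j=lu_j$, with the same $\Lambda$ and $\Lambda'$, for
which $M_j=[A[h_j]]_\gamma\to\infty$. Choose $\nu_j\ne\nu_j'$ at which the
H\"older quotient is at least $M_j/2$, and put $r_j=M_j^{-1/\gamma}$.
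Proposition~\ref{prop:C2} gives $|\nu_j-\nu_j'|\le Cr_j$.

After passing to a subsequence, we work in the chart centered at $\lim\nu_j$.
We may assume that the distance from $\nu_j$ to each face, divided by $r_j$, is
either bounded or tends to infinity. Let $Z$ be the model cone formed by the
faces of the first kind. Their normals are independent, so there is a point
$y_j$ lying on all of them within distance $Cr_j$ of $\nu_j$. Put
$\Theta_j=\Theta(y_j,u_j(y_j),Du_j(y_j))$ and
\[
 U_j(y)=\frac{u_j(y_j+r_jy)-u_j(y_j)-r_jDu_j(y_j)\cdot y}{r_j^2}
 +\frac12\Theta_j(y,y).
\]
These functions are defined on sets that exhaust $Z$. At $y_j$, the vector
$Du_j$ lies in the spine, and both $A[h_j]$ and $D^2u_j$ are adapted. So
$\Theta_j$ is adapted by \eqref{eq:chart}, and $U_j$ has zero Neumann data.

By \eqref{eq:chart}, the rescaled matrix $A[h_j]/l$ equals $D^2U_j+e_j$, and
\[
 \log\det(D^2U_j+e_j)=F_j.
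\]
Here $e_j(0)=0$, and $e_j$ and $F_j$ have Lipschitz constants $O(r_j)$. The
eigenvalues of $D^2U_j+e_j$ lie between fixed positive constants. By the choice
of $r_j$, there are fixed $\rho_0$ and $c>0$ such that, for every
$\rho\ge\rho_0$ and all large $j$,
\begin{equation}\label{eq:nondeg}
 c\le[D^2U_j]_{\gamma;Z_\rho}\le C.
\end{equation}

A subsequence converges in $C^2_{\rm loc}(Z)$ to a function satisfying the
hypotheses of Lemma~\ref{lem:liou}. Its Hessian is therefore constant. Let
$B_j=D^2U_j(0)$, which is adapted, and $w_j=U_j-\frac12B_j(y,y)$. Then $w_j$ has
zero Neumann data, and $w_j\to0$ in $C^2_{\rm loc}$.

Write $\log\det(B_j+Y)=\log\det B_j+\tr(B_j^{-1}Y)+R_j(Y)$, where
$|DR_j(Y)|\le C|Y|$ for small $Y$. With $Y_j=D^2w_j+e_j$, the equation becomes
\[
 \tr(B_j^{-1}D^2w_j)=F_j-F_j(0)-\tr(B_j^{-1}e_j)-R_j(Y_j).
\]
On $Z_{2\rho_0}$ we have
$[R_j(Y_j)]_\gamma\le C\|Y_j\|_{C^0}[Y_j]_\gamma\to0$. So the right-hand side
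tends to zero in $C^\gamma(Z_{2\rho_0})$. Proposition~\ref{prop:linear} gives
$[D^2w_j]_{\gamma;Z_{\rho_0}}\to0$, contrary to \eqref{eq:nondeg}.
\end{proof}

\section{Proofs of the main results}

\subsection{Existence and uniqueness}
Assume \eqref{A}, and let $\mathcal Y\subset C^\gamma(\C)$ be the subspace
defined by \eqref{eq:balance}. By Lemma~\ref{lem:body}, the map
$\mathcal M(h)=\det A[h]$ sends $\{h\in\mathcal X:A[h]>0\}$ into $\mathcal Y$.

\begin{lemma}\label{lem:open}
If $h\in\mathcal X$ and $A[h]>0$, then
$D\mathcal M(h):\mathcal X\to\mathcal Y$ is surjective, with kernel
$\{\ip E\cdot:E\in L\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:C0} we may assume $h>0$. Let $w$ be in the kernel and put
$B=A[w]$, so that $\tr(A^{-1}B)=0$. Define
\[
 p(s)=\int_\C w\det(A+sB)\,\dd\sigma,\qquad
 q(s)=\int_\C h\det(A+sB)\,\dd\sigma.
\]
The walls pass through the origin. So for small $s$,
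\[
 (n+1)\Vol(\Omega_{h+sw})=q(s)+sp(s).
\]
The body $\Omega_{h+sw}$ is the Wulff shape of the function equal to $h+sw$ on
$\C$ and to $0$ at the $N_i$. Aleksandrov's lemma \cite[Lemma 7.5.3]{Sch}
states that the derivative of the volume of a Wulff shape is the integral of
the variation against its surface area measure. Thus
$\frac{\dd}{\dd s}\Vol(\Omega_{h+sw})=p(s)$, and $np=q'+sp'$.

Differentiating at $s=0$ gives $q''(0)=(n-1)p'(0)=0$. On the other hand,
\[
 q''(0)=-\int_\C h\det A\;\tr\bigl((A^{-1}B)^2\bigr)\,\dd\sigma.
\]
Hence $B=0$ and $w=\ip E\cdot$. By \eqref{eq:wall}, $E\in L$. Conversely, all
such functions lie in the kernel.

By Corollary~\ref{cor:fred}, the range has codimension $\dim L$ in
$C^\gamma(\C)$. It is contained in $\mathcal Y$, which has the same codimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
First let $f$ be smooth. The functions $f_t=1-t+tf$, $0\le t\le1$, are positive
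and balanced. Consider the set of $t$ for which \eqref{eq:problem}, with
right-hand side $f_t$, has a solution in $\mathcal X$. It contains $0$, since
$l$ is a solution. It is open by Lemma~\ref{lem:open} and the implicit function
theorem. It is closed by Lemma~\ref{lem:C0} and Propositions~\ref{prop:C2} and
\ref{prop:C2a}. So it contains $1$.

If $f$ is only $C^2$, approximate it in $C^2$ by positive smooth balanced
functions. The estimates are uniform along the approximation. The limit is
therefore a solution in $\mathcal X$ and satisfies the same estimates. The
geometric statement is Lemma~\ref{lem:body}, and uniqueness is
Lemma~\ref{lem:compact}(1).
\end{proof}

\subsection{Nonexistence}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Suppose that $\ip{N_1}{N_2}>\cos\theta_1\cos\theta_2$. Since $n\ge2$, there is
$\nu_*\in\Gamma_1\cap\Gamma_2$ that lies on no other face. At $\nu_*$,
\[
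 D_{N_2}g_1=\ip{N_1}{N_2}-\cos\theta_1\cos\theta_2>0,\qquad
 D_{N_2}g_2=\sin^2\theta_2>0.
\]
So $\nu_*-sN_2\in\Int\widehat\C$ for small $s>0$. Fix such an $s$, and then fix
$\delta>0$ so small that
\[
 v=\nu_*-sN_2+\delta N_1\in\Int\widehat\C.
\]

The point $k+\nu_*\in P_1\cap P_2$ satisfies $\ip{k+\nu_*}v=l(\nu_*)>0$. Move it
slightly within $P_2$, and then scale it towards the origin. We obtain
$x_*\in W\cap P_2$ with
\[
 \ip{x_*}{N_1}<0,\qquad\ip{x_*}v>0,\qquad|x_*-k|<1.
\]
Define
\[
 \Omega_*=\{x\in W:|x-k|\le1,\ \ip xv\le\ip{x_*}v\}.
\]
This body contains $x_*$ and a neighborhood of $0$ in $W$. Since
$v/|v|\in\C$, it belongs to $\mathcal K$. For $x\in\Omega_*\cap P_1$,
\[
 \ip x{\nu_*}=\ip xv+s\ip x{N_2}\le\ip{x_*}v
 <\ip{x_*}v-\delta\ip{x_*}{N_1}=\ip{x_*}{\nu_*}.
\]
So the maximum of $\ip\cdot{\nu_*}$ on $\Omega_*$ is not attained on $P_1$,
although $\nu_*\in\Gamma_1$. Thus neither $\Omega_*$ nor any of its translates
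along $L$ is a capillary body.

By parts (1) and (2) of Lemma~\ref{lem:compact}, $\omega_{\Omega_*}$ is not a
weak limit of measures of capillary bodies. The weak topology on finite
positive measures on $\C$ is metrizable. So some weakly open neighborhood of
$\omega_{\Omega_*}$ contains no such measure. The positive smooth balanced $f$
with $f\,\dd\sigma$ in this neighborhood form a relatively open set in $L^1$.
It is nonempty by Lemma~\ref{lem:compact}(3).
\end{proof}

Corollary~\ref{cor:iff} follows from Theorems~\ref{thm:exist} and \ref{thm:non}.

\subsection{Right-hand sides depending on the support function}
We look for a fixed point of the solution operator of Theorem~\ref{thm:exist}.
Operators of this kind, known as curvature images, were used in the half-space
by Hu--Ivaki \cite{HI}.

\begin{proof}[Proof of Theorem~\ref{thm:orlicz}]
Here $L=\{0\}$, so every $f$ is balanced and the solution of
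\eqref{eq:problem} is unique. By Lemma~\ref{lem:dual}, the support function of
any strictly convex capillary hypersurface satisfies
\[
 h(\nu)\ge\ip{X(\nu')}\nu\ge\varepsilon|X(\nu')|\qquad(\nu,\nu'\in\C).
\]
If its mean value is $s_0$, it follows that
\begin{equation}\label{eq:S}
 \varepsilon s_0\le h\le s_0/\varepsilon,\qquad|\nabla h|\le s_0/\varepsilon.
\end{equation}

Let $\mathcal S$ be the set of $g\in C^{2,\gamma}(\C)$ that satisfy
\eqref{eq:S}, $|\nabla^2g|\le\Lambda_2$ and
$\|g\|_{C^{2,\gamma}}\le\Lambda_3$. For large $\Lambda_2$ and $\Lambda_3$, this
is a nonempty compact convex subset of $C^2(\C)$. For $g\in\mathcal S$, let
$h_g$ solve \eqref{eq:problem} with $f=F(\cdot,g)$. Let $Tg$ be the multiple of
$h_g$ with mean value $s_0$. Then $Tg$ satisfies \eqref{eq:S}.

For these $f$, the constant $\Lambda$ is independent of $\Lambda_2$ and
$\Lambda_3$, and we may take $\Lambda'=C(1+\Lambda_2)$. By Lemma~\ref{lem:C0},
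the ratio $Tg/h_g$ lies between fixed positive constants. Estimate
\eqref{eq:C2} gives
\[
 |\nabla^2Tg|\le C(1+\Lambda_2)^{(n-1)/n}\le\Lambda_2,
\]
once $\Lambda_2$ is fixed large enough. Proposition~\ref{prop:C2a} then bounds
$\|Tg\|_{C^{2,\gamma}}$ independently of $\Lambda_3$. We choose $\Lambda_3$
larger than this bound, so that $T(\mathcal S)\subset\mathcal S$.

Uniqueness and compactness show that $T$ is continuous in $C^2$. By Schauder's
theorem it has a fixed point $h$, and $\det A[h]=cF(\nu,h)$ for some $c>0$. If
$F=fh^{p-1}$ and $p\ne n+1$, then $c^{1/(p-n-1)}h$ solves the equation with
constant $1$.
\end{proof}

\section{Wedges and orthants}\label{sec:ex}

\subsection{Two walls}
For a wedge with opening $\alpha$, condition \eqref{eq:CF} reads
\[
 \pi-\theta_1-\theta_2<\alpha<\pi-|\theta_1-\theta_2|;
\]
see \cite{JWXZ}. By Corollary~\ref{cor:iff}, the Minkowski problem is solvable
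for all positive smooth balanced data exactly when
\[
 \alpha\le\alpha_*:=\arccos(-\cos\theta_1\cos\theta_2).
\]
Since
$\cos(\theta_1+\theta_2)<\cos\theta_1\cos\theta_2<\cos(\theta_1-\theta_2)$,
the threshold $\alpha_*$ lies strictly inside the Concus--Finn interval. Both
regimes therefore occur for every pair of contact angles. For free boundaries
$\alpha_*=\pi/2$. For $\theta_1=\theta_2=\pi/3$, the interval is $(\pi/3,\pi)$
and $\alpha_*=\arccos(-1/4)$.

\subsection{Non-obtuse containers}
If all $\alpha_{ij}\le\pi/2$, then \eqref{A} holds for any contact angles
$\theta_i\le\pi/2$. For the orthant of $\R^{n+1}$, condition \eqref{eq:CF} is
$\sum_i\cos^2\theta_i<1$. Under this single condition, every positive $C^2$
function on $\C$ is the Gauss curvature of exactly one strictly convex
capillary hypersurface. If the contact angles are acute,
Theorem~\ref{thm:orlicz} also solves the logarithmic ($p=0$) and centroaffine
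($p=-n-1$) Minkowski problems in the orthant for all positive $C^2$ data.

\end{document}
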